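\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}
\setlist[enumerate,2]{label={\upshape(\arabic*)}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pmean}{pm}
\DeclareMathOperator{\smean}{sm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

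\begin{document}

\title{The Exact Scope of the Law of Large Permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Law of Large Permanents of Bochi, Iommi and Ponce concerns the matrices obtained by evaluating a function along the orbits of two ergodic transformations. If the function is bounded away from zero and infinity, their permanental means converge almost everywhere to its scaling mean. We find all nonnegative measurable functions for which these means have a finite positive limit for every pair of ergodic transformations. The criterion admits functions that vanish on sets of positive measure. When it fails, a generic pair has no such limit. We prove the Law and its converse for matrices of every dimension; from dimension three on, an arithmetic obstruction appears. We also obtain Sinkhorn decompositions for all functions that meet the criterion.
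\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Law of Large Permanents}

The \emph{permanental mean} of a nonnegative $n\times n$ matrix is $\pmean(A)=(\per A/n!)^{1/n}$. Let $T_1$, $T_2$ be ergodic measure preserving transformations of Lebesgue probability spaces $(X_1,\mu_1)$, $(X_2,\mu_2)$. A measurable function $f\colon X_1\times X_2\to[0,\infty)$ gives rise to the matrices
\[
\Box_nf(x)=\big(f(T_1^ix_1,T_2^jx_2)\big)_{0\le i,j<n},
\]
and has a \emph{scaling mean}
\[
\smean(f)=\inf_{u_1,u_2\in L^1} e^{\int u_1\dd\mu_1+\int u_2\dd\mu_2}\iint f(x_1,x_2)\,e^{-u_1(x_1)-u_2(x_2)}\dd\mu_1\dd\mu_2 .
\]
Bochi, Iommi and Ponce \cite[Theorem~4.1]{BIP} proved that if $f$ is essentially bounded away from zero and infinity, then
\begin{equation}\label{e.law}
\lim_{n\to\infty}\pmean(\Box_nf(x))=\smean(f)\quad\text{for almost every }x.
\end{equation}
In \cite[\S~6]{BIP} they ask how far this hypothesis can be weakened, in particular so as to allow zero entries. They also suggest an extension to multidimensional matrices.

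Balogh and Nguyen \cite{BN} extended \eqref{e.law} to all ergodic $\N^2$-actions, keeping the two bounds on $f$. Finer asymptotics, again under such bounds, were obtained recently by Duan, Lyu and Powell \cite{DLP}. Unbounded or vanishing entries have been treated in special situations, such as symmetric means \cite{HS,BIP2} and independent entries \cite{An}.

\subsection{The range of validity}

Our first result identifies the functions for which the Law holds, with no prior assumption on $f$.

\begin{theorem}\label{t.two}
Suppose that $\mu_1$ and $\mu_2$ are non-atomic, and let $f\colon X_1\times X_2\to[0,\infty)$ be measurable. The following are equivalent:
\begin{enumerate}
\item For all ergodic $T_1$ and $T_2$, the sequence $\pmean(\Box_nf)$ converges almost everywhere to a finite positive limit.
\item $\smean(f)<\infty$, and the following two conditions hold:
\begin{enumerate}
\item if $f=0$ a.e.\ on a rectangle $A\times B$ of positive measure, then $\mu_1(A)+\mu_2(B)<1$;
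\item there are sets $B_1,\dots,B_q\subset X_2$ of positive measure and $K<\infty$ such that
\[
\int\log^-\max_j f(x_1,y_j)\dd\mu_1(x_1)\le K
\]
for a.e.\ $(y_1,\dots,y_q)\in B_1\times\dots\times B_q$, and likewise with the two variables interchanged.
\end{enumerate}
\end{enumerate}
In that case the limit is $\smean(f)$, and $f$ has a Sinkhorn decomposition.
\end{theorem}

Condition (1) is the measurable form of full indecomposability. Condition (2) says that finitely many columns, taken from prescribed sets, provide the rows with entries that are not too small on average. Both depend on where the small values of $f$ lie. For instance, let $f(x_1,x_2)=1_C(x_1-x_2)$ on the torus. The Law holds for all ergodic transformations if $C$ is an arc, and fails for generic ones if $C$ is a Cantor set of the same measure (Example~\ref{x.cantor}).

\subsection{Multidimensional matrices}

Theorem~\ref{t.two} is a case of a result about functions of $d\ge2$ variables, evaluated along a \emph{system} $T=(T_1,\dots,T_d)$ of transformations. Condition (1) becomes the absence of two kinds of \emph{barriers}, and condition (2) becomes the property of being \emph{anchored}. The definitions are in Section~\ref{s.defs}. \emph{Generic} refers to the weak topology on systems of invertible transformations; a generic system is ergodic.

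\begin{theorem}\label{t.main}
Let $d\ge2$, and let $f$ be a nonnegative measurable function on a product of $d$ Lebesgue probability spaces.
\begin{enumerate}
\item If $f$ is anchored and has no barrier, then $\smean(f)\in(0,\infty]$ and \eqref{e.law} holds for every ergodic system. It also holds for every ergodic system if $\smean(f)=0$.
\end{enumerate}
Suppose now that the spaces are non-atomic.
\begin{enumerate}[resume]
\item If $f$ has a barrier, or if $\log^+f\in L^1$ and $f$ is not anchored, then for a generic system $\liminf\pmean(\Box_nf)=0$ a.e.
\item If $\log^+f\notin L^1$, then for a generic system $\limsup|\log\pmean(\Box_nf)|=\infty$ a.e.
\end{enumerate}
\end{theorem}

The three parts combine at once to give:

\begin{corollary}\label{c.main}
Suppose that the spaces are non-atomic.
\begin{enumerate}
\item The sequence $\pmean(\Box_nf)$ has a.e.\ a finite positive limit for every ergodic system if and only if $f$ is anchored, has no barrier, and $\smean(f)<\infty$.
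\item If $\log^+f\in L^1$, then \eqref{e.law} holds for every ergodic system if and only if either $\smean(f)=0$, or $f$ is anchored and has no barrier.
\end{enumerate}
\end{corollary}

The hypothesis of part (b) holds whenever $\smean(f)<\infty$, and it cannot be dropped (Example~\ref{x.infinite}).

The van der Waerden bound has no direct analogue for $d\ge3$, and we use instead ideas from the theory of hypergraph matchings. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and its lattice form to Lo and Markstr\"om \cite{LM} and Han \cite{Han}. Space and divisibility barriers were studied by Keevash and Mycroft \cite{KM}. Lang \cite{La} showed that these, with a covering condition, govern the existence of perfect tilings in a broad class of dense hypergraphs; anchoring is our counterpart of that condition. For counts of perfect matchings under degree conditions, see \cite{CK,KKKOP,KSW}. The arguments we need are proved below.

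\subsection{Organization of the paper}

Section~\ref{s.defs} contains the definitions and their meaning for $d=2$. In Section~\ref{s.stab} we prove a stability property of the scaling mean and obtain Sinkhorn decompositions. Section~\ref{s.law} proves part (a) of Theorem~\ref{t.main}, and Section~\ref{s.conv} proves parts (b) and (c). Examples are given in Section~\ref{s.appl} and questions in Section~\ref{s.open}.

We write $[n]=\{0,\dots,n-1\}$, $t^\pm=\max(\pm t,0)$, and $\log^-0=\infty$. The cells of a partition always have positive measure.

\section{Means, barriers, and anchors}\label{s.defs}

\subsection{The two means}

Let $V_n$ be the disjoint union of $d$ copies of $[n]$, called \emph{classes}. Its elements are \emph{vertices}. An \emph{edge} consists of one vertex from each class, so edges correspond to elements of $[n]^d$. A set $W\subset V_n$ is \emph{balanced} if it has the same number of vertices in each class, and we denote that number by $|W|$. A \emph{perfect matching} of $W$ is a partition of $W$ into edges.

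A $d$-dimensional matrix $A$ assigns a nonnegative entry to each edge. The \emph{weight} of a family of edges is the product of their entries. Let $\per A[W]$ be the total weight of the perfect matchings of $W$ (equal to $1$ if $W=\emptyset$), and let
\[
\pmean A[W]=\big(\per A[W]\,/\,(|W|!)^{d-1}\big)^{1/|W|}.
\]
We omit $[W]$ when $W=V_n$. With $L$ running over balanced subsets of $W$, we have
\begin{gather}
\per A[W]\ge\per A[W\setminus L]\,\per A[L],\label{e.super}\\
\per(A+B)[W]=\sum_L\per A[W\setminus L]\,\per B[L].\label{e.sum}
\end{gather}

Let $(X,\mu)$ be the product of Lebesgue probability spaces $(X_k,\mu_k)$, $1\le k\le d$. Let $(X^{(k)},\mu^{(k)})$ be the product with the $k$-th factor omitted; we write points of $X$ as $(x_k,y)$ with $y\in X^{(k)}$. A \emph{system} is a tuple $T$ of measure preserving maps $T_k\colon X_k\to X_k$. It is \emph{ergodic} if each $T_k$ is. For $i\in\N^d$ put $T^ix=(T_1^{i_1}x_1,\dots,T_d^{i_d}x_d)$, and define $T^jy$ similarly for $j\in\N^{d-1}$. Given a measurable $f\colon X\to[0,\infty)$, set
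\[
\Box_nf(x)=\big(f(T^ix)\big)_{i\in[n]^d},\qquad E=\{f>0\},\qquad c=\log^-f .
\]

A measurable function is \emph{split} if it has the form $U(x)=\sum_ku_k(x_k)$. The sum of $U(T^ix)$ over the edges $i$ of any perfect matching of $V_n$ equals
\begin{equation}\label{e.diag}
\sum_{k=1}^d\sum_{v\in[n]}u_k(T_k^vx_k).
\end{equation}
Let $\cS$ be the space of real split functions with integrable components. Taking $u_k=\int U\dd\mu^{(k)}-(1-\frac1d)\int U\dd\mu$, we may assume $\|u_k\|_1\le2\|U\|_1$. The \emph{scaling mean} is
\[
\smean(f)=\inf_{U\in\cS}e^{\int U\dd\mu}\int fe^{-U}\dd\mu\ \in[0,\infty].
\]
Optimizing over constants added to $U$ gives
\[
\log\smean(f)=\inf_{U\in\cS}J_f(U),\quad\text{where}\quad J_f(U)=\int(U+fe^{-U})\dd\mu-1 .
\]
Since $\log^+f\le fe^{-U}+|U|$, a finite scaling mean implies $\log^+f\in L^1$.

\subsection{Barriers and anchors}

\begin{definition}
A \emph{space barrier} for $f$ is a function $U\in\cS$, not a.e.\ zero, such that $U\ge0$ a.e.\ on $E$ and $\int U\dd\mu\le0$. A \emph{divisibility barrier} is a split function $\Theta\colon X\to\R/\Z$, not a.e.\ zero, that vanishes a.e.\ on $E$.
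\end{definition}

Clearly a function that is positive a.e.\ has no barrier.

A \emph{transversal} of a partition $\{B_1,\dots,B_q\}$ of $X_l$ is a random set $\{y_1,\dots,y_q\}$ in which $y_j$ has law $\mu_l(\,\cdot\mid B_j)$. The dependence among the $y_j$ is arbitrary. Given $k$ and finite sets $Y_l\subset X_l$ for $l\ne k$, let
\[
\Phi_k=\int\min_{y\in\prod_lY_l}c(x_k,y)\dd\mu_k(x_k).
\]

\begin{definition}
The function $f$ is \emph{anchored} if for each $k$ there are $K<\infty$ and finite partitions $\cP_l$ of $X_l$ ($l\neq k$) such that $\P(\Phi_k\le K)>0$ whenever the $Y_l$ are independent transversals of the $\cP_l$.
\end{definition}

Proposition~\ref{p.boxes} gives a simple sufficient condition. The proof of the Law uses only the following dynamical version.

\begin{definition}
The function $f$ is \emph{anchored along $T$} if there are $p\ge1$ and sets $D_k\subset X^{(k)}$ of positive measure such that the $d$ functions
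\begin{equation}\label{e.h}
h_k(x_k,y)=1_{D_k}(y)\min_{j\in[p]^{d-1}}c(x_k,T^jy)
\end{equation}
are $\mu$-integrable. Here $0\cdot\infty=0$.
\end{definition}

In that case, for a.e.\ $x_k$ the set $D_k$ is covered mod $0$ by finitely many preimages of the section $E_{x_k}=\{y:f(x_k,y)>0\}$. Hence
\begin{equation}\label{e.section}
\mu^{(k)}(E_{x_k})>0\quad\text{for a.e. }x_k.
\end{equation}

We construct transversals by exhaustion.

\begin{lemma}\label{l.exh}
Let $\{B_1,\dots,B_q\}$ be a partition of $X_l$. Let $\cC$ be a family of finite measures on $\prod_jB_j$, closed under multiplication by positive numbers. Suppose that for any sets $B_j'\subset B_j$ of positive measure, some nonzero member of $\cC$ has its $j$-th marginal bounded by $\mu_l|_{B'_j}$ for every $j$. Then some countable sum of members of $\cC$ is the law of a transversal.
\end{lemma}

\begin{proof}
Call a measure admissible if its $j$-th marginal is at most $\mu_l(\,\cdot\mid B_j)$ for every $j$. Starting from zero, repeatedly add a member of $\cC$ that preserves admissibility and has at least half the supremum of the possible masses. The total $\pi$ is admissible. Suppose its mass is less than $1$. Then the deficit of each marginal has density bounded away from zero on some set $B_j'$ of positive measure. So a fixed nonzero member of $\cC$ could have been added at every step. The process then never stops and the added masses do not tend to zero, which is absurd.
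\end{proof}

\begin{proposition}\label{p.along}
An anchored function is anchored along every ergodic system.
\end{proposition}

\begin{proof}
Fix $k$, and let $\cP_l=\{B_1,\dots,B_q\}$ be one of the partitions in the definition. Let $\cC$ consist of the positive multiples of the images of $\mu_l|_C$ under the maps $z\mapsto(T_l^{\tau_1}z,\dots,T_l^{\tau_q}z)$, where $\tau_j\ge0$ and $C\subset\bigcap_jT_l^{-\tau_j}B_j$. By ergodicity, given sets $B_j'$ of positive measure, some intersection $\bigcap_jT_l^{-\tau_j}B'_j$ has positive measure. So Lemma~\ref{l.exh} applies.

The resulting transversals, taken independent, satisfy $\P(\Phi_k\le K)>0$. Hence some product of summands charges this event. In other words, there are times $\tau_{l,j}$ and a set $D_k$ of positive measure such that $\Phi_k\le K$ for $Y_l=\{T_l^{\tau_{l,j}}y_l\}_j$ whenever $y\in D_k$. If $p$ exceeds all these times, then $\int h_k\dd\mu\le K$.
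\end{proof}

\subsection{The case of two variables}

\begin{proposition}\label{p.two}
Let $d=2$ and let the spaces be non-atomic. Then $f$ has no barrier iff condition \textup{(1)} of Theorem~\ref{t.two} holds, and $f$ is anchored iff condition \textup{(2)} holds.
\end{proposition}

\begin{proof}
If $A\times B$ violates (1), then $1-1_A(x_1)-1_B(x_2)$ is a space barrier. Conversely, assume (1). Whenever $f=0$ a.e.\ on $A\times B$ we have $\mu_1(A)+\mu_2(B)\le1$, with equality only if $A$ or $B$ is null.

Let $U=u(x_1)-v(x_2)\in\cS$ be nonnegative on $E$, with $\int U\le0$. Then $f=0$ a.e.\ on $\{u\le t\}\times\{v>t\}$, so the integrand in
\[
\int U\dd\mu=\int_\R\big(1-\mu_1(u\le t)-\mu_2(v>t)\big)\dd t
\]
is nonnegative, and must vanish a.e. Therefore $\mu_1(u>t)=\mu_2(v>t)\in\{0,1\}$ for a.e.\ $t$, and $U=0$.

Next let $\Theta=\theta(x_1)-\theta'(x_2)$ vanish on $E$. For each Borel set $I$, the function $f$ vanishes a.e.\ on $\{\theta\in I\}\times\{\theta'\notin I\}$ and on $\{\theta\notin I\}\times\{\theta'\in I\}$. This forces $\mu_1(\theta\in I)=\mu_2(\theta'\in I)\in\{0,1\}$, so $\Theta=0$.

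Suppose (2) fails, say for $k=1$. For any finite partition of $X_2$ and any $K$, the set $\{\Phi_1>K\}$ has positive measure in every product $\prod_j B_j'$ of non-null subsets of the cells. Apply Lemma~\ref{l.exh} to the multiples of restrictions of the product measure to subsets of $\{\Phi_1>K\}$. It gives a transversal with $\Phi_1>K$ almost surely, so $f$ is not anchored.

Finally assume (2). Shrink the $B_j$ to make them disjoint, and complete them to a partition. The map $y\mapsto f(\cdot,y)$ takes values in the separable space $L^0(\mu_1)$. So for a.e.\ $y\in B_j$, every neighborhood of $f(\cdot,y)$ contains $f(\cdot,y')$ for a non-null set of $y'\in B_j$. Thus, for any transversal, the functions $f(\cdot,y_j)$ are almost surely limits in measure along tuples that obey the bound in (2). Fatou's lemma gives $\Phi_1\le K$ almost surely. The case $k=2$ is symmetric.
\end{proof}

Theorem~\ref{t.two} follows from this proposition, Theorem~\ref{t.main}, and Propositions~\ref{p.along} and~\ref{p.stab}(c).

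\section{Stability of the scaling mean}\label{s.stab}

For fully indecomposable matrices, Marshall and Olkin \cite{MO} obtained Sinkhorn decompositions from a coercivity property of the minimization problem. We need a functional version. For other existence results see \cite{BLN,BIP}, and \cite{CL} for $d\ge3$. Write $f_m=\min(f,m)$.

\begin{proposition}\label{p.stab}
Suppose that $f$ has no space barrier and is anchored along some system. Then:
\begin{enumerate}
\item $\smean(f)>0$.
\item For every real $s<\log\smean(f)$ there is an integer $m\ge1$ such that
\begin{equation}\label{e.stab}
J_{f_m}(U)\ge s+\|U\|_1/m\quad\text{for all }U\in\cS .
\end{equation}
\item If $\smean(f)<\infty$, then $f$ has a Sinkhorn decomposition: $f=ge^U$, where $U\in\cS$ and $\int g\dd\mu^{(k)}=1$ a.e.\ for every $k$.
\end{enumerate}
\end{proposition}

We use two standard facts about $L^1$ \cite[\S~5.2]{AK}. A uniformly integrable sequence has a weakly convergent subsequence (Dunford--Pettis). A bounded sequence has a subsequence that becomes uniformly integrable after its terms are set to zero on suitable pairwise disjoint sets (subsequence splitting).

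\begin{lemma}\label{l.compact}
Let $f$ be as in Proposition~\ref{p.stab}. Suppose that $s\in\R$ and $U_m\in\cS$ satisfy $J_{f_m}(U_m)\le s+(1+\|U_m\|_1)/m$ for all $m\ge1$. Then $(U_m)$ is bounded in $L^1$, and $J_f(U)\le s$ for some $U\in\cS$.
\end{lemma}

\begin{proof}
Let $t_m=1+\|U_m\|_1$, and pass to a subsequence along which $t_m$ tends to its upper limit $t\in[1,\infty]$. Put
\[
F_m=\frac{U_m}{t_m}=\sum_k\varphi_{k,m}(x_k),\qquad R_m=\frac{\log(1+f_me^{-U_m})}{t_m},
\]
with $\|\varphi_{k,m}\|_1\le2$. The hypothesis gives $\int f_me^{-U_m}\le(|s|+2)t_m$. Since $\log^2(1+z)\le z$ and $\log f_m\ge-c$, we obtain
\begin{equation}\label{e.star}
\|R_m\|_2^2\le(|s|+2)/t_m,\qquad F_m\ge-c/t_m-R_m .
\end{equation}
For $y\in D_k$, apply the second inequality at $(x_k,T^jy)$, where $j$ attains the minimum in \eqref{e.h}. This gives
\[
\varphi_{k,m}^-(x_k)\le h_k(x_k,y)+\sum_{j\in[p]^{d-1}}\Big(R_m(x_k,T^jy)+\sum_{l\ne k}|\varphi_{l,m}(T_l^{j_l}y_l)|\Big).
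\]
Integrating over $D_k$,
\[
\mu^{(k)}(D_k)\,\varphi^-_{k,m}\le\int h_k\dd\mu^{(k)}+p^{d-1}\Big(\int R_m\dd\mu^{(k)}+2d\Big).
\]
So the sequences $(\varphi^-_{k,m})_m$ are uniformly integrable. Apply the two facts above to the positive parts. Along a further subsequence, we find uniformly integrable functions $\psi_{k,m}\le\varphi_{k,m}$ that converge weakly to some $\psi_k$. Moreover $G_m=\sum_k\psi_{k,m}$ equals $F_m$ outside a set $N_m$, where $\sum_m\mu(N_m)<\infty$. Let $G=\sum_k\psi_k\in\cS$.

Suppose $t=\infty$. The hypothesis gives $\limsup\int F_m\le0$, so $\int G\le0$. By \eqref{e.star}, $1_EG_m^-\to0$ in measure, and hence in $L^1$. Thus $G\ge0$ on $E$. As there is no space barrier, $G=0$, so the $\psi_k$ are constants with sum zero. Integrate the inequality $G_m\ge-G_m^-$ over a section of $E$:
\[
\mu^{(k)}(E_{x_k})\,(\psi_{k,m}(x_k)-\psi_k)\ge-\int_{E_{x_k}}G_m^-\dd\mu^{(k)}-\sum_{l\ne k}\int_{E_{x_k}}(\psi_{l,m}-\psi_l)\dd\mu^{(k)} .
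\]
The first term on the right tends to $0$ in $L^1(\mu_k)$. The others tend to $0$ for each $x_k$, by weak convergence. By \eqref{e.section}, $(\psi_{k,m}-\psi_k)^-\to0$ in measure, and hence in $L^1$. It follows that $F_m^-\to0$ in $L^1$. Then $\|F_m\|_1=\int F_m+2\int F_m^-$ tends to $0$, whereas $\|F_m\|_1=1-1/t_m\to1$. This contradiction shows that $t<\infty$.

Now $t_mG_m$ converges weakly to $U=tG$, and $\int U\le\liminf\int U_m$. Fix $M$, and let $H_M=X\setminus\bigcup_{m\ge M}N_m$. On $H_M$ we have $t_mG_m=U_m$ for $m\ge M$. The functional $U'\mapsto\int_{H_M}f_Me^{-U'}$ is convex and, by Fatou's lemma, lower semicontinuous on $L^1$. So it is weakly lower semicontinuous, and
\[
\int U\dd\mu+\int_{H_M}f_Me^{-U}\dd\mu-1\le\liminf J_{f_m}(U_m)\le s .
\]
Let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.stab}]
If $\smean(f)=0$, choose $U_m$ with $J_f(U_m)\le-m$. The lemma, with $s=0$, shows that $(U_m)$ is bounded, which contradicts $J_f(U)\ge-\|U\|_1-1$. If \eqref{e.stab} fails for every $m$, the lemma gives $\log\smean(f)\le s$. This proves (a) and (b). For (c), the lemma with $s=\log\smean(f)$ provides a minimizer $U$ of $J_f$. Differentiating in the direction of bounded functions of $x_k$ shows that $g=fe^{-U}$ has the stated marginals.
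\end{proof}

\section{The Law of Large Permanents}\label{s.law}

\subsection{Statement and comments}

By Propositions~\ref{p.along} and~\ref{p.stab}(a), part (a) of Theorem~\ref{t.main} is a consequence of the following result.

\begin{theorem}\label{t.law}
Let $T$ be an ergodic system. For every measurable $f\ge0$ we have $\limsup\pmean(\Box_nf)\le\smean(f)$ a.e. If $f$ has no barrier and is anchored along $T$, then \eqref{e.law} holds.
\end{theorem}

For the lower bound we set aside a small set of vertices that can absorb any much smaller set. The other vertices then need only be matched almost perfectly. The absence of space barriers is used for the almost perfect matchings, and the absence of divisibility barriers for the absorption.

Throughout the section $A=\Box_nf(x)$. A vertex $v$ of class $k$ \emph{lies in} a set $a\subset X_k$ if $T_k^vx_k\in a$. Given partitions of the $X_k$, a \emph{box} is a product of $d$ cells. A \emph{step function} is a function that is constant on the boxes of some finite partitions.

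\subsection{Preliminaries from Ergodic Theory}

The $\N^d$-action $i\mapsto T^i$ is ergodic. So for $h\in L^1(\mu)$, the multiparameter ergodic theorem \cite[Chapter~6]{Kr} gives
\begin{equation}\label{e.erg}
n^{-d}\sum_{i\in[n]^d}h(T^ix)\to\int h\dd\mu\quad\text{a.e.}
\end{equation}
Writing $\bar h=\int h\dd\mu^{(k)}$, we also have
\begin{equation}\label{e.slice}
\frac1n\sum_{v\in[n]}\Big|\,n^{1-d}\sum_{i\in[n]^d,\ i_k=v}h(T^ix)-\bar h(T_k^vx_k)\Big|\to0\quad\text{a.e.}
\end{equation}
Indeed, this follows from Birkhoff's theorem for step functions. In general the upper limit is subadditive in $h$ and at most $2\|h\|_1$ by \eqref{e.erg}, and step functions are dense in $L^1$.

\subsection{The upper bound}\label{ss.upper}

By \eqref{e.diag} and Birkhoff's theorem, replacing $f$ by $fe^{-U}$ with $U\in\cS$ multiplies the permanental means by factors that tend a.e.\ to $e^{-\int U}$. So it suffices to show that $\limsup\pmean(A)\le\int f$ when $f$ is integrable.

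Let $g\ge0$ be a step function whose partitions have $q$ cells in all, and let $h=(f-g)^+$. Put $G=\Box_ng(x)$ and $H=\Box_nh(x)$, and let $\|\cdot\|$ denote the sum of the entries.

Consider a balanced set $W$ with $|W|=r$, having $r_a$ vertices in the cell $a$. Sort the ordered perfect matchings of $W$ by the sequence of boxes they visit. Each sequence that occurs is realized by $\prod_ar_a!$ ordered matchings, and by $\prod_ar_a^{r_a}$ arbitrary sequences of edges in $W$. All of these have the same $G$-weight. Since $j!/j^j\le e(j+1)e^{-j}$ and $\sum_ar_a=dr$,
\[
r!\,\per G[W]\le\|G\|^r\prod_a\frac{r_a!}{r_a^{r_a}}\le(e(n+1))^q\,\big(e^{-d}\|G\|\big)^r .
\]
Also $\sum_{|L|=\ell}\per H[L]\le\|H\|^\ell/\ell!$. By \eqref{e.sum} and the binomial theorem,
\[
n!\,\per A\le(e(n+1))^q\big(e^{-d}\|G\|+\|H\|\big)^n .
\]
Using $n!\ge(n/e)^n$ and \eqref{e.erg}, we get $\limsup\pmean(A)\le\int g+e^d\int h$ a.e. Now let $g\to f$ in $L^1$.

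\subsection{Almost perfect matchings}

\begin{proposition}\label{p.bulk}
Assume \eqref{e.stab} and let $\delta>0$. For all sufficiently small $\eta,\eps>0$, the following holds for a.e.\ $x$ and all large $n$. For every balanced $W\subset V_{\lfloor\eta n\rfloor}$ there is a balanced $L\subset V_n\setminus W$ with $|L|\le\eps n$ and
\[
\per A[V_n\setminus(W\cup L)]\ge(n!)^{d-1}\,n^{-(d-1)(|W|+|L|)}\,e^{(s-\delta)n}.
\]
\end{proposition}

\begin{proof}
Write $V'=V_n\setminus W$, $N=|V'|$ and $\eta'=(1+2\eta)^d-1$. Take $\eta<1/4$ so small that $\eta'\le\min(1/m,1/2,\delta/16)$ and $|s|\eta\le\delta/4$. Let $0<\theta<1$ and $g=f_m+\theta$. We first show that for a.e.\ $x$ and all large $n$, uniformly in $W$,
\begin{equation}\label{e.positive}
\log\pmean\big(\Box_ng(x)[V']\big)\ge s-\delta/4 .
\end{equation}

Put $\lambda=\max(m+1,1/\theta)$ and $\Lambda=\lambda^{2d+3}$. Given $\kappa>0$, choose a step function $\hat g$ with values in $[1/\lambda,\lambda]$ such that $\|\hat g-g\|_1$ and $\|\log\hat g-\log g\|_1$ are less than $\kappa$. Let $N\omega(a)$ be the number of vertices of $V'$ in the cell $a$. For a box $b$, let $\omega(b)=\prod_{a\in b}\omega(a)$, the product over its $d$ cells. Birkhoff's theorem at the times $n$ and $\lfloor\eta n\rfloor$ gives $|\omega(a)/\mu_k(a)-1|\le2\eta$ for large $n$. Hence
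\begin{equation}\label{e.omega}
|\omega(b)/\mu(b)-1|\le\eta'.
\end{equation}

Among the split functions that are constant on boxes, let $U$ minimize the coercive function $\sum_b\omega(b)(U_b+\hat g_be^{-U_b})$. Put $P_b=\hat g_be^{-U_b}$. The first order conditions are
\begin{equation}\label{e.marg}
\sum_{b\ni a}\omega(b)P_b=\omega(a)\quad\text{for every cell }a .
\end{equation}
Solving these for $e^{u_k(a)}$ shows that each $u_k$ oscillates by at most $2\log\lambda$. So $\max P/\min P\le\lambda^{2d+2}$. Since $\sum_b\omega(b)P_b=1$, both $P$ and $e^{-U}$ are at most $\Lambda$.

Choose integers $n_b=N\omega(b)P_b+O(1)$ with $\sum_{b\ni a}n_b=N\omega(a)$ for every $a$. To do so, round down and then fill the deficits, whose total is the same in each class. By Stirling's formula and \eqref{e.marg}, the number of perfect matchings of $V'$ with $n_b$ edges in each box $b$ is
\[
\frac{\prod_a(N\omega(a))!}{\prod_bn_b!}=(N!)^{d-1}\exp\Big(-N\sum_b\omega(b)P_b\log P_b+O(\log n)\Big).
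\]
A uniformly chosen one contains a given edge of $b$ with probability $n_b/(N^d\omega(b))\le2\Lambda N^{1-d}$. Apply Jensen's inequality to its weight, and apply \eqref{e.erg} to $|\log g-\log\hat g|$. As $N\ge n/2$, this yields
\[
\log\pmean\big(\Box_ng(x)[V']\big)\ge\sum_b\omega(b)P_b\log\frac{\hat g_b}{P_b}-2^{d+1}\Lambda\kappa-o(1).
\]
The sum equals $\sum_b\omega(b)P_bU_b$, which is $\sum_b\omega(b)U_b$ by \eqref{e.marg}. By \eqref{e.omega} and \eqref{e.stab} it is at least
\[
\int U\dd\mu-\frac{\|U\|_1}{m}\ge s+1-\int f_me^{-U}\dd\mu\ge s+1-\frac1{1-\eta'}-\Lambda\kappa\ge s-\frac\delta8-\Lambda\kappa .
\]
Taking $\kappa$ small proves \eqref{e.positive}.

Now let $F=\Box_nf_m(x)$. By \eqref{e.sum},
\[
\per\Box_ng(x)[V']=\sum_{L\subset V'}\per F[V'\setminus L]\;\theta^{|L|}\,(|L|!)^{d-1}.
\]
The terms with $|L|=\ell$ add up to at most $\binom N\ell(N!)^{d-1}m^N\theta^\ell$. So if $\theta$ is small enough in terms of $\eps$, $m$, $s$ and $\delta$, the terms with $|L|>\eps n$ contribute at most $\frac12(N!)^{d-1}e^{(s-\delta/4)N}$. If $\eps$ is small in terms of $\delta$, there are at most $e^{\delta n/4}$ other terms. By \eqref{e.positive}, one of them satisfies
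\[
\per F[V'\setminus L]\;n^{(d-1)|L|}\ge\tfrac12(N!)^{d-1}e^{(s-\delta/4)N-\delta n/4}.
\]
Since $A\ge F$, $N!\ge n!\,n^{-|W|}$ and $|s|\eta\le\delta/4$, the proposition follows.
\end{proof}

\subsection{Absorption}

One way of absorbing the leftover vertices would not be enough, since we can afford to lose only a factor $e^{o(n)}$. So we have to count the ways.

\begin{proposition}\label{p.abs}
Suppose that $f$ has no divisibility barrier and is anchored along $T$. For every $\eta>0$ there is $\eps>0$ such that the following holds for a.e.\ $x$ and all large $n$. There is a balanced $W\subset V_{\lfloor\eta n\rfloor}$ such that
\[
\per A[W\cup L]\ge e^{-\eta n}\,n^{(d-1)(|W|+|L|)}
\]
for every balanced $L\subset V_n\setminus W$ with $|L|\le\eps n$.
\end{proposition}

The proof has four steps.

\subsubsection{First step: Relations between boxes}

For each $k$, fix a countable dense family in the measure algebra of $X^{(k)}$. By \eqref{e.section}, for a.e.\ $x_k$ there are a member $G$ of this family and an integer $K$ such that
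\begin{equation}\label{e.link}
\mu^{(k)}\{y\in G:c(x_k,y)\le K\}>\tfrac34\,\mu^{(k)}(G).
\end{equation}
So $X_k$ has a countable partition mod $0$ in which each cell $a$ carries a pair $(G_a,K_a)$ satisfying \eqref{e.link} for all $x_k\in a$.

Call a box \emph{active} if it meets $E$ in positive measure. In the free abelian group generated by all the cells, identify each box with the sum of its $d$ cells. Then every box belongs to the subgroup generated by the active ones. Otherwise some homomorphism to $\R/\Z$ would vanish on that subgroup but not on the box, and this would be a divisibility barrier.

Choose a finite set $\cF$ of cells so large that, for each $k$, the set of $y\in D_k$ for which all the points $T_l^iy_l$ ($l\ne k$, $i\in[p]$) lie in cells of $\cF$ has positive measure. Replace $D_k$ by this set. For each box $b$ made of cells of $\cF$, fix a relation
\begin{equation}\label{e.rel}
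b+b_1+\dots+b_t=b_0'+b_1'+\dots+b_t'
\end{equation}
with all $b_i$, $b_i'$ active. The two sides have equally many boxes, as one sees by counting the cells of $X_1$. Adding active boxes to both sides, we may take $t$ independent of $b$.

Let $\cF'\supset\cF$ be the finite set of cells that appear in these relations. Choose $K\ge\max_{a\in\cF'}K_a$ such that $\{c\le K\}$ has positive measure in each $b_i$ and $b_i'$. An edge is \emph{cheap} if its entry in $A$ is at least $e^{-K}$. A matching is cheap if all its edges are.

\subsubsection{Second step: Gadgets}

Let $r=\lfloor\eta_1n\rfloor$, where $\eta_1\le\eta$ will be chosen later. This step and the next take place in $V_r$. Their positive constants $\alpha,\beta,\gamma,C$ do not depend on $\eta_1$, $n$ or $x$, and $C$ may change from line to line.

Consider a vertex $v\in V_r$ of class $k$ that lies in a cell $a\in\cF'$, and write $x=(x_k,y)$. Call $v$ \emph{good} if there are at least $\frac23\mu^{(k)}(G_a)r^{d-1}$ tuples $j\in[r]^{d-1}$ such that $T^jy\in G_a$ and the edge $(v,j)$ is cheap. By \eqref{e.slice} and \eqref{e.link}, all but $o(r)$ of the vertices lying in cells of $\cF'$ are good. By \eqref{e.erg}, the number of $j$ with $T^jy\in G_a$ is $(\mu^{(k)}(G_a)+o(1))r^{d-1}$. So for large $n$:
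\begin{itemize}
\item for any two good vertices $v,v'$ in the same cell $a$, there are at least $\frac14\mu^{(k)}(G_a)r^{d-1}$ tuples $j$ for which $(v,j)$ and $(v',j)$ are both cheap;
\item each box $b_i$ or $b_i'$ contains at least $r^d/C$ cheap edges whose vertices are all good.
\end{itemize}
The second assertion also follows from \eqref{e.erg}.

Call a vertex \emph{regular} if it is good and lies in a cell of $\cF$. Call an edge, cheap or not, regular if all its vertices are. Put $z=2t+1+(d-1)(t+1)$. A \emph{gadget} for a regular edge $e$ is a balanced set $Z\subset V_r\setminus e$ with $|Z|=z$, such that both $Z$ and $Z\cup e$ have cheap perfect matchings. We claim that
\begin{equation}\label{e.gadgets}
\text{every regular edge has at least $2\beta r^{dz}$ gadgets.}
\end{equation}

Let $b$ be the box of $e$. Choose cheap edges $e_i$ in $b_i$ and $e_i'$ in $b_i'$ with good vertices. By \eqref{e.rel}, the vertices of $e,e_1,\dots,e_t$ can be paired with those of $e_0',\dots,e_t'$ so that paired vertices $v,v'$ lie in the same cell. For each pair choose a tuple $j_v$ with $(v,j_v)$ and $(v',j_v)$ cheap. There are at least $r^{dz}/C$ ways to make all these choices, and only $O(r^{dz-1})$ of them repeat a vertex or use one of $e$.

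For any other choice, let $Z$ be the set of chosen vertices. It is perfectly matched by the edges $e_i$ and $(v',j_v)$, while $Z\cup e$ is perfectly matched by the edges $e_i'$ and $(v,j_v)$. Each $Z$ arises at most $(z!)^d$ times. This proves \eqref{e.gadgets}.

\subsubsection{Third step: Absorbing a reservoir}

Let $\alpha=\beta/(2dz)$, $q=\lfloor\alpha r\rfloor$ and $\rho=\lfloor\gamma r\rfloor$. Here $\gamma\le\min(\alpha\beta/5,\beta/(2d))$ is so small that each class has at least $\rho$ regular vertices. The \emph{reservoir} $R$ consists of the first $\rho$ regular vertices of each class.

Choose sets $Z_1,\dots,Z_q$ successively at random. Each is uniform among the sets that are gadgets for some regular edge and that avoid $R$ and the earlier sets. At most $\beta r$ vertices are ever forbidden, and each belongs to at most $r^{dz-1}$ candidates. So by \eqref{e.gadgets}, at every step each regular edge has at least $\beta r^{dz}$ gadgets available, out of at most $r^{dz}$ candidates.

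Call the sequence \emph{successful} if every regular edge has at least $\beta q/2$ gadgets among the $Z_i$. By Azuma's inequality, the probability of failure is at most $r^de^{-\beta^2q/8}<1/2$. Each outcome has probability at most $(\beta r^{dz})^{-q}$, so there are at least $\frac12(\beta r^{dz})^q$ successful sequences. As $V_r$ has $2^{dr}$ subsets, at least $e^{-Cr}r^{dzq}$ of them have the same union $W_0$. Put $W=W_0\cup R$.

We claim that for every balanced $R'\subset R$,
\begin{equation}\label{e.reservoir}
\per A[W_0\cup R']\ge e^{-Cr}\,r^{(d-1)(|W_0|+|R'|)}.
\end{equation}
Let $u=|R'|$, so that $u\le\beta q/4$. Choose three things: a successful sequence with union $W_0$; a partition of $R'$ into edges; and distinct indices $i(e)$ for these edges, such that $Z_{i(e)}$ is a gadget for $e$. Since $u!\ge r^ue^{-r}$, the number of such triples is at least
\[
e^{-Cr}r^{dzq}\,(u!)^{d-1}(\beta q/4)^u\ge e^{-Cr}r^{d(zq+u)}.
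\]
For each triple, take cheap perfect matchings of the sets $Z_{i(e)}\cup e$ and of the unused $Z_i$. Label each edge by the index of its set. The labeled matching determines the triple, and a matching has at most $q^{zq+u}\le r^{zq+u}$ labelings. So $W_0\cup R'$ has at least $e^{-Cr}r^{(d-1)(zq+u)}$ cheap perfect matchings. Each has weight at least $e^{-Kr}$, which proves \eqref{e.reservoir}.

Now fix $\eta_1$ so small that $r\,(C+(d-1)\log(n/r))\le\eta n/2$ for large $n$. Then \eqref{e.reservoir} gives
\begin{equation}\label{e.reservoir2}
\per A[W_0\cup R']\ge e^{-\eta n/2}\,n^{(d-1)(|W_0|+|R'|)}.
\end{equation}

\subsubsection{Fourth step: Matching $L$ into the reservoir}

Fix a class $k$ and write $x=(x_k,y)$. The \emph{window} of a tuple $j\in[\rho-p]^{d-1}$ is the set of vertices $j_l+i$ of class $l$, for $l\ne k$ and $i\in[p]$. Call $j$ an \emph{anchor} if $T^jy\in D_k$ and its window consists of good vertices. These vertices are then regular, by the choice of $D_k$, and smaller than $\rho$. So the window is contained in $R$. By \eqref{e.erg} there are $(\mu^{(k)}(D_k)-o(1))\rho^{d-1}$ anchors. This is at least $4\kappa n^{d-1}$ for some $\kappa\in(0,1)$ independent of $k$, $x$ and $\eps$.

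Let $\ell=|L|\le\eps n$. We cover the $d\ell$ vertices of $L$ one at a time, by disjoint edges whose other vertices are in $R$. Suppose it is the turn of $v$, of class $k$, and let
\[
\sigma(v)=n^{1-d}\sum_{j\in[n]^{d-1}}h_k(T_k^vx_k,T^jy).
\]
At most $d^2\eps p\,n^{d-1}$ anchors have a used vertex in their window, and this is at most $2\kappa n^{d-1}$ if $\eps$ is small. By Markov's inequality, at most $\kappa n^{d-1}$ anchors have $h_k(T_k^vx_k,T^jy)>\sigma(v)/\kappa$. By \eqref{e.h}, the window of each remaining anchor supplies an edge through $v$ with entry at least $e^{-\sigma(v)/\kappa}$. Each edge is supplied at most $p^{d-1}$ times.

Thus the matchings that cover $L$ in this way have total weight at least
\[
\big(\kappa p^{1-d}n^{d-1}\big)^{d\ell}\exp\Big(-\frac1\kappa\sum_{v\in L}\sigma(v)\Big).
\]
For any fixed $M$, \eqref{e.erg} gives, uniformly in $L$,
\[
\frac1n\sum_{v\in L}\sigma(v)\le dM\eps+\sum_k\int(h_k-M)^+\dd\mu+o(1).
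\]
Choosing $M$ large and then $\eps$ small makes the total weight at least $e^{-\eta n/2}n^{(d-1)d\ell}$.

Each of these matchings leaves uncovered a balanced set $R'\subset R$ with $|R'|=\rho-(d-1)\ell$. Complete it by the perfect matchings of $W_0\cup R'$. Different choices give different perfect matchings of $W\cup L$, since the edges chosen first are those that meet $L$. As $d\ell+|W_0|+|R'|=|W|+|L|$, Proposition~\ref{p.abs} follows from \eqref{e.reservoir2}. \qed

\subsection{Proof of Theorem~\ref{t.law}}

The upper bound was proved in \S~\ref{ss.upper}. Let $s<\log\smean(f)$ and $\delta>0$. Proposition~\ref{p.stab} provides $m$ satisfying \eqref{e.stab}. Take $\eta\le\delta$ small enough for Proposition~\ref{p.bulk}, and then $\eps$ small enough for both Propositions~\ref{p.bulk} and~\ref{p.abs}. For a.e.\ $x$ and all large $n$, the latter provides $W$ and the former then provides $L$. By \eqref{e.super},
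\[
\per A\ge\per A[V_n\setminus(W\cup L)]\,\per A[W\cup L]\ge(n!)^{d-1}e^{(s-2\delta)n}.
\]
Letting $\delta\to0$ and $s\to\log\smean(f)$ along sequences completes the proof. \qed

\section{The converse}\label{s.conv}

\subsection{Systems and stationary processes}

In this section the spaces are non-atomic. Let $\cA$ be the space of systems of invertible transformations, with the weak topology. It is a Polish space, and the ergodic systems form a residual subset \cite{Hal}.

It is easier to perturb processes than transformations. A \emph{sampling} $\xi$ consists of $d$ mutually independent stationary processes $(\xi_k(i))_{i\ge0}$, where $\xi_k(i)\in X_k$ has law $\mu_k$. It defines matrices $\Box_nf(\xi)$ with entries $f(\xi_1(i_1),\dots,\xi_d(i_d))$. Give the set of laws of samplings the coarsest topology for which all the maps
\[
\xi\mapsto\P\big(\xi_k(0)\in B_0,\dots,\xi_k(n-1)\in B_{n-1}\big),\qquad B_i\subset X_k\text{ measurable},
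\]
are continuous. Setting $\xi_k(i)=T_k^ix_k$ embeds $\cA$, with its weak topology, in this space.

The law of $\Box_nf(\xi)$ depends continuously on $\xi$. This is clear for step functions. It extends to every $f$ by approximation in measure, which is uniform in $\xi$ because each point $(\xi_1(i_1),\dots,\xi_d(i_d))$ has law $\mu$.

We also need the well-known fact that $\cA$ is dense among samplings. Given $\xi_k$, a finite partition $\cP$ of $X_k$ and $n\ge2$, divide $X_k$ into sets $Q_w\subset w_0$ indexed by the words $w\in\cP^n$, with $\mu_k(Q_w)=\P(\xi_k(i)\in w_i\text{ for all }i\in[n])$. For each word $v$ of length $n-1$, the sets $\bigcup_aQ_{av}$ and $\bigcup_aQ_{va}$ have equal measure, by stationarity. Let $T_k$ map the first isomorphically onto the second. Then $T_k^iQ_w\subset w_i$ for $i\in[n]$. So the $\cP$-names of length $n$ have the same law under $T_k$ as under $\xi_k$.

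\begin{lemma}\label{l.generic}
Let $\varphi_n\ge0$ be continuous functions on matrices of size $n$. Suppose that for each $N$, every ergodic $T\in\cA$ is in the closure of the set of samplings $\xi$ with
\[
\P\big(\liminf\varphi_n(\Box_nf(\xi))<1/N\big)>1-1/N .
\]
Then $\liminf\varphi_n(\Box_nf)=0$ a.e.\ for a generic system.
\end{lemma}

\begin{proof}
Let $O_N$ be the set of samplings for which, with probability greater than $1-1/N$, we have $\varphi_n(\Box_nf(\xi))<1/N$ for some $n\ge N$. It is open by the continuity noted above, and its closure contains $\cA$. Since $\cA$ is dense, $O_N\cap\cA$ is open and dense in $\cA$. Every system in $\bigcap_NO_N$ has the stated property.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}(b) and (c)}

Fix $N$ and an ergodic $T\in\cA$. We verify the hypothesis of Lemma~\ref{l.generic} in four cases, with $\varphi_n=\pmean$ in the first three.

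\subsubsection{A space barrier $U$}

If $\int U<0$, then by Birkhoff's theorem the sum \eqref{e.diag} is a.e.\ negative for large $n$. As $U\ge0$ on $E$, no perfect matching has positive weight. So $T$ itself has the required property.

If $\int U=0$, then some component, say $u_1$, is not constant. Let $B\subset\{u_1>\int u_1\}$ have small positive measure. Replace $T_1$ by the identity on $B$ and by the first return map on $X_1\setminus B$. This changes $T_1$ only on $B\cup T_1^{-1}B$. The new map is ergodic on $X_1\setminus B$, where the mean of $u_1$ is less than $\int u_1$. So for a.e.\ $x$ with $x_1\notin B$, the sum \eqref{e.diag} is eventually negative and the permanent is eventually zero.

\subsubsection{A divisibility barrier $\Theta$}\label{sss.noise}

Independently for each $k$ and $i$, replace $T_k^ix_k$ with probability $\theta$ by a fresh random point of law $\mu_k$. The resulting sampling $\xi$ tends to $T$ as $\theta\to0$. Write $\xi(n)=(\xi_1(n),\dots,\xi_d(n))$. The events that all $d$ coordinates are replaced at time $n$ and $\xi(n)\in S_n$ are independent, with probabilities $\theta^d\mu(S_n)$. Thus, by the Borel--Cantelli lemma,
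\begin{equation}\label{e.BC}
\sum_n\mu(S_n)=\infty\quad\Longrightarrow\quad\xi(n)\in S_n\text{ infinitely often, almost surely.}
\end{equation}
Take $S_n=\{\Theta\ne0\}$. Then $\sum_{i<n}\Theta(\xi(i))\ne0$ for infinitely many $n$. This is the sum of $\Theta$ over any perfect matching, and $\Theta$ vanishes on $E$. So $\per\Box_nf(\xi)=0$ for those $n$.

\subsubsection{Failure of anchoring}

Suppose $\log^+f\in L^1$ and anchoring fails, say for $k=1$. Take arbitrary finite partitions $\cP_l$ for $l\ge2$. For independent transversals $Y_l$, the variable
\[
\Psi=\sum_{y\in\prod_lY_l}\int\log^+f(x_1,y)\dd\mu_1(x_1)
\]
has a finite expectation $C$, which depends on the partitions but not on the transversals. Choose the transversals so that $\Phi_1>2NC+\log N$ almost surely, and take them independent of $x$.

Put $\xi_1(i)=T_1^ix_1$. For $l\ge2$, let $\xi_l(i)$ be the point of $Y_l$ in the cell that contains $T_l^ix_l$. This is a sampling, and $\xi_l$ has the same $\cP_l$-names as $T_l$. So it lies in any given neighborhood of $T$ if the partitions are fine enough.

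Let $F(x_1)=\max_{y\in\prod_l Y_l}f(x_1,y)$. Then $\pmean(\Box_nf(\xi))^n\le\prod_{i<n}F(T_1^ix_1)$, so Birkhoff's theorem gives
\[
\limsup\log\pmean(\Box_nf(\xi))\le\int\log F\dd\mu_1\le\Psi-\Phi_1 .
\]
By Markov's inequality, this is less than $-\log N$ with probability at least $1-1/(2N)$. Part (b) is proved.

\subsubsection{Non-integrability of $\log^+f$}

Use the sampling of \S~\ref{sss.noise}. Applying \eqref{e.BC} to $S_n=\{\log^+f>Mn\}$ for all integers $M$, we get $\limsup n^{-1}\log^+f(\xi(n))=\infty$ almost surely. Apply Lemma~\ref{l.generic} with $\varphi_n=n/(1+\log^+a_n)$, where $a_n$ is the last diagonal entry. For a generic system it gives
\[
\limsup n^{-1}\log^+f(T^{(n,\dots,n)}x)=\infty\quad\text{a.e.}
\]
By \eqref{e.super}, $\per\Box_{n+1}f(x)\ge f(T^{(n,\dots,n)}x)\per\Box_nf(x)$. If $|\log\pmean(\Box_nf(x))|\le M$ for all large $n$, it would follow that $f(T^{(n,\dots,n)}x)\le(n+1)^{d-1}e^{M(2n+1)}$ for large $n$, a contradiction. This proves part (c). \qed

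\section{Applications and examples}\label{s.appl}

\subsection{A test for anchoring}

\begin{proposition}\label{p.boxes}
Suppose that $\log^-f$ is integrable on finitely many product sets of positive measure whose projections cover each $X_k$ mod $0$. Then $f$ is anchored. The converse holds if $d=2$, the spaces are non-atomic, and $\log^-f$ is integrable on $E$.
\end{proposition}

\begin{proof}
Fix $k$ and write the sets as $A_i\times B_i$ with $A_i\subset X_k$. Take the partitions generated by the sides of the $B_i$, and for each $i$ fix a product of cells inside $B_i$. Let $y^i$ be the point of $\prod_lY_l$ in that product. Then $\Phi_k\le\sum_i\int_{A_i}c(x_k,y^i)\dd\mu_k$. The expectation $K$ of the right side is finite and independent of the transversals, so $\P(\Phi_k\le K)>0$.

For the converse, take the sets $B_j$ of condition (2), and let $A_j$ be the set of $x_1$ such that $f(x_1,\cdot)>0$ a.e.\ on $B_j$. If $x_1\notin\bigcup_jA_j$, then $\max_jf(x_1,y_j)=0$ on a non-null set of tuples. By (2) and Fubini's theorem, the $A_j$ cover $X_1$ mod $0$. The rectangles $A_j\times B_j$ are contained in $E$ mod $0$. Discard the null ones, and repeat with the variables interchanged.
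\end{proof}

In particular, Theorem~\ref{t.main}(a) contains \cite[Theorem~4.1]{BIP} and its analogue in every dimension. When $f$ is an indicator function, the permanent counts perfect matchings, and for $d=2$ the criterion now involves only rectangles inside and outside $E$.

\begin{example}
Let $g\ge0$ be any measurable function on $X_1$, and let $B\subset X_2$ with $0<\mu_2(B)<\mu_1(g>0)$. Put $f=g(x_1)$ if $x_2\in B$, and $f=1$ otherwise. This function is used in \cite[\S~5.1]{BIP} to recover the Hal\'asz--Sz\'ekely theorem for bounded $\log g$. It satisfies condition (1). It is also anchored, thanks to the rectangles $X_1\times(X_2\setminus B)$ and $\{g\ge\delta\}\times X_2$ with $\delta$ small. So \eqref{e.law} holds with no integrability assumption on $g$.
\end{example}

\subsection{The role of each hypothesis}

\begin{example}\label{x.cantor}
Let $X_1=X_2=\R/\Z$ and $f=1_C(x_1-x_2)$, where $C$ has measure $\gamma>0$. Then $f/\gamma$ is doubly stochastic, so $\smean(f)=\gamma$ by Jensen's inequality. Condition (1) always holds. Indeed, if $A\times B$ violated it, double stochasticity would force $f=0$ a.e.\ on $A^c\times B^c$. The continuous function $1_C*1_B$ would then equal $\gamma1_{A^c}$ a.e., which is impossible.

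If $C$ is an arc, Proposition~\ref{p.boxes} applies, and \eqref{e.law} holds for all ergodic systems. If $C$ is closed and nowhere dense, then $E$ contains no rectangle of positive measure, because the difference of two non-null sets contains an interval in which the corresponding convolution is positive. So $f$ is not anchored, and generically $\liminf\pmean(\Box_nf)=0$ a.e.
\end{example}

\begin{example}
Let $d=3$, and let $s_k\colon X_k\to\{0,1\}$ take each value with probability $1/2$. Let $f$ be the indicator of the set where $s_1+s_2+s_3$ is even. It is anchored by Proposition~\ref{p.boxes}. Under $2f\dd\mu$ the coordinates have laws $\mu_k$ and are pairwise independent. So a space barrier would vanish on $E$, and would then have constant components; hence there is none. But $(s_1+s_2+s_3)/2$ is a divisibility barrier, and $\smean(f)=1/2$. So the Law fails generically. By the proof of Proposition~\ref{p.two}, this phenomenon does not occur for $d=2$.
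\end{example}

\begin{example}\label{x.infinite}
Here is a function that is not anchored, although $\pmean(\Box_nf)\to\infty=\smean(f)$ a.e.\ for every ergodic system. Partition $X_1$ into sets $A_{j,a}$ of measure $4^{-j}$, where $j\ge1$ and $a\in[2^j]$. Let $X_2=\prod_j[2^j]$ with the uniform product measure. For $x_1\in A_{j,a}$ and $y\in X_2$, set $\log f(x_1,y)=-4^j$ if $y_j=a$, and $\log f(x_1,y)=2^{10j}$ otherwise.

Given non-null sets $B_1,\dots,B_q\subset X_2$, choose cylinders of a common length $j_0$ in which they have density greater than $1-1/q$. For any $M$, there is then a word on the next $M$ coordinates that has positive probability within every $B_i$. Tuples that share this word have $\Phi_1\ge M$. So condition (2) fails.

Fix $j$. Let $\alpha_a$ and $\beta_a$ be the frequencies of visits to $A_{j,a}$ and to $\{y_j=a\}$ up to time $n$. By Jensen's inequality, $\log\pmean(\Box_nf)\ge\sum_j\Delta_{j,n}$, where
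\[
\Delta_{j,n}=\sum_a\alpha_a\big(2^{10j}(1-\beta_a)-4^j\beta_a\big).
\]
For each $j$ we have $\lim_n\Delta_{j,n}\ge1$ a.e. If $\Delta_{j,n}<-2^{-j}$, then $\sum_a\alpha_a\beta_a>2^{-3j}$ and $\sum_a\alpha_a(1-\beta_a)<2^{-8j}$. Hence some $a$ satisfies $\beta_a>1/2$ and
\begin{equation}\label{e.dominant}
\alpha_a>2^{-3j},\qquad\alpha_b<2^{1-8j}\ \text{ for all }b\ne a .
\end{equation}
Ivanov's inequality \cite{Iv} states that the Birkhoff averages of a nonnegative function exceed $t$ and later fall below $t'<t$ with probability at most $t'/t$. So, outside a set of $x_1$ of measure $2^{1-4j}$, at most one label $a=a(x_1)$ ever satisfies \eqref{e.dominant}. Given $x_1$, the maximal inequality shows that $\beta_a$ ever exceeds $1/2$ with probability at most $2^{1-j}$. By the Borel--Cantelli lemma, a.e.\ we have $\inf_n\Delta_{j,n}\ge-2^{-j}$ for all large $j$. Therefore $\sum_j\Delta_{j,n}\to\infty$, and $\smean(f)=\infty$ by Theorem~\ref{t.law}.
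\end{example}

\section{Open questions}\label{s.open}

Theorem~\ref{t.main} settles convergence to a finite positive limit. When $\log^+f$ is not integrable, it gives only a sufficient condition for convergence to $+\infty$ under all ergodic systems. By Example~\ref{x.infinite}, that condition is not necessary.

Our converse concerns all systems at once. For a given system, Theorem~\ref{t.law} requires only anchoring along that system. It would be interesting to know the exact condition for independent samples.

Finally, we have treated product actions only. For the general $\N^2$-actions of \cite{BN}, and for $\N^d$-actions, the set $\{f>0\}$ need not be measurable with respect to the $\sigma$-algebra generated by the row and column functions. One would have to allow barriers that are not split functions on the given space, and we do not know the right criterion.

\end{document}
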